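# Approximate message passing from random initialization down to the critical window of $\mathbb Z_2$ synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Fan and Wei proved that randomly initialized approximate message passing (AMP) for $\mathbb Z_2$ synchronization follows state evolution for polynomially many iterations when $\lambda-1\gtrsim n^{-1/9}\log n$. We lower this requirement to $\lambda-1\ge n^{-1/3}\operatorname{polylog}n$. From this scale up to a small constant, we prove state evolution for all iterations with relative error $\widetilde O\big((n(\lambda-1)^3)^{-1/2}\big)$, determine the crossing time together with its fluctuations, and prove convergence to a fixed point. The exponent $1/3$ is optimal: if $\lambda-1=O(n^{-1/3})$, then with non-vanishing probability AMP has no fixed point of the kind that state evolution predicts.

## 1 Introduction

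In $\mathbb Z_2$ synchronization one estimates $v\in\{\pm n^{-1/2}\}^n$ from
$$M=\lambda vv^\top+W,\tag{1}$$
where $W$ is symmetric with independent entries $W_{ij}\sim\mathcal N(0,1/n)$ for $i<j$ and $W_{ii}\sim\mathcal N(0,2/n)$. For fixed $\lambda$, nontrivial estimation is possible exactly when $\lambda>1$, and AMP with an informative start then attains the Bayes risk [DAM17, MV21]. At finite $n$, the spectral transition is spread over a *critical window* $|\lambda-1|\lesssim n^{-1/3}$ [BV13].

Classical state evolution describes a fixed number of iterations [BM11, Bol14]. General finite-sample bounds [RV18, BHX23, Ree25] deteriorate too quickly with time to follow a near-critical trajectory. Li and Wei [LW22] reached polynomially many iterations, and Li, Fan and Wei [LFW23] used their framework to treat a random start. Chen, Shen and Xu [CSX26] have since obtained an analogue for phase retrieval at a fixed sampling ratio.

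Two further results concern fixed $\lambda$. Zhang [Zha26] showed that $\log n/(2\log\lambda)$ is the critical iteration count for linear methods. Celentano, Fan and Mei [CFM23] proved local stability of AMP for $\lambda>1$, and convergence from a spectral start for large $\lambda$.

### 1.1 This paper: AMP near the critical point

**The AMP algorithm.** We study the algorithm of [LFW23] without modification:
$$x_{t+1}=M\eta_t(x_t)-\langle\eta_t'(x_t)\rangle\,\eta_{t-1}(x_{t-1}),\qquad \eta_t(x)=\frac{\tanh(\pi_tx)}{\|\tanh(\pi_tx_t)\|}.\tag{2}$$
Here $\pi_t^2=\max\{n(\|x_t\|^2-1),1\}$, and $\langle\cdot\rangle$ averages the coordinates of a vector.

**Random initialization.** We take $\eta_0(x_0)=0$ and draw $x_1\sim\mathcal N(0,I_n/n)$ independently of $(v,W)$. To our knowledge, the smallest value of $\lambda-1$ previously covered for this iteration is the $n^{-1/9}\log n$ of [LFW23], who left the improvement of the exponent open. We therefore ask:

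> *How close to the critical point does randomly initialized AMP follow state evolution?*

### 1.2 Main contributions and technical challenges

Write $\varepsilon=\lambda-1$. Omitting logarithmic factors in the first four rows, the results compare as follows.

| | [LFW23, Theorem 1] | Theorem 1 below |
|---|---|---|
| smallest $\varepsilon$ | $n^{-1/9}$ | $n^{-1/3}$ |
| iterations covered | $t\le n\varepsilon^5$ | all $t$ |
| non-Gaussian residual | $\sqrt{(t+1/\varepsilon)/(n\varepsilon^2)}$ | $1/\sqrt{n\varepsilon}$ |
| relative error of state evolution | $\sqrt{(t+1/\varepsilon)/(n\varepsilon^5)}$ | $1/\sqrt{n\varepsilon^3}$ |
| crossing time | $O(\varepsilon^{-1}\log n)$ | leading term and fluctuations |

There are two main difficulties.

- **A small spectral gap.** The outlier of $M$ lies about $\varepsilon^2$ from the bulk. Conditioning on $T\asymp\varepsilon^{-1}\log n$ iterates creates operator-norm errors of order $\sqrt{T/n}$, which are far larger than this gap near the window. We solve the linear part of AMP exactly and apply conditioning to the nonlinear remainder, which has size $\varepsilon$. The resulting error $\varepsilon\sqrt{T/n}$ is below the gap when $n\varepsilon^3\gg\log n$.
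- **An infinite horizon.** Conditioning cannot continue indefinitely. We prove contraction for two particular perturbations of the trajectory. One of them is random, and it certifies stability in every direction.

Unfolding AMP into matrix polynomials applied to divergence-free residuals appears, for a fixed number of steps, in [LM24]. Our coupling is a quantitative form of Haar conditioning [RSF19, Lu21, Fan22]. Estimating an operator norm with a random vector goes back to [Dix83].

### 1.3 Notation

We write $\|\cdot\|$ for the Euclidean or operator norm and apply scalar functions entrywise. The symbols $\lesssim$, $\asymp$, $O(\cdot)$ and $C$ involve universal constants. With $L=\log n$, both $X\prec Y$ and $X=O_\prec(Y)$ mean $|X|\le L^CY$. "With high probability" (w.h.p.) means with probability $1-O(n^{-10})$. The variable $G$ is standard Gaussian, and $n$ is always sufficiently large.

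## 2 Main results

Set $m_t=\eta_t(x_t)$ and $b_t=\langle\eta_t'(x_t)\rangle$. Both are fixed functions of the iterate, written $m(x_t)$ and $b(x_t)$. Define the signal strength and crossing time by
$$\alpha_{t+1}=\lambda v^\top m_t,\qquad\alpha_1=0,\qquad \varsigma=\min\{t:|\alpha_t|\ge\tfrac12\sqrt{\lambda^2-1}\}.$$
The state evolution map is
$$S(a)=\lambda\operatorname{sign}(a)\sqrt{h(a^2)},\qquad h(\tau)=\mathbb E\tanh(\tau+\sqrt\tau G)=\mathbb E\tanh^2(\tau+\sqrt\tau G).\tag{3}$$
See [DAM17] for the last identity. We denote the positive fixed point of $S$ by $\alpha^\star$.

A *fixed point of AMP* is a vector $x$ with $x=Mm(x)-b(x)m(x)$. We call it *$\Theta$-typical* if $y=\sqrt n\,x$ satisfies
$$|\langle y^2\rangle-1|\le\Theta\varepsilon,\qquad|\langle y^4\rangle-3|\le\Theta\varepsilon,\qquad\langle y^6\rangle\le\Theta.$$
These bounds are a weak form of the state evolution prediction $y_i\approx\pm\alpha^\star+G$.

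**Theorem 1.** *There are universal constants $A,C_0,c_0,\Theta>0$ with the following property. Suppose that*
$$n^{-1/3}\log^An\le\varepsilon\le c_0,\qquad\text{and put}\qquad T=3\Big\lceil\frac{C_0\log n}{\varepsilon}\Big\rceil,\quad\vartheta=\frac{\log^An}{\sqrt{n\varepsilon^3}}.$$
*There is a unit vector $\psi=\psi(v,W)$ such that, with $Z=\sqrt n\,\psi^\top x_1\sim\mathcal N(0,1)$, the statements below hold outside the union of $\{|Z|<\vartheta\}$ and an event of probability $O(n^{-10})$. In particular they hold with probability $1-O(\vartheta)=1-o(1)$.*

- ***(Decomposition and error bound)*** *On an enlarged probability space there are i.i.d. vectors $\phi_k\sim\mathcal N(0,I_n/n)$ such that, for every $t\ge1$,*
$$x_t=\alpha_tv+\sum_{k=1}^{t\wedge T}\beta_t^k\phi_k+\xi_t,\qquad\|\beta_t\|=1,\qquad\|\xi_t\|\le\frac{\log^An}{\sqrt{n\varepsilon}}.$$
- ***(Crossing time)***
$$2\varsigma\log\lambda=\log\frac{n(\lambda^2-1)^2}{3Z^2}+O\Big(\varepsilon+\frac{\vartheta}{|Z|}\Big).$$
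- ***(Non-asymptotic state evolution)*** *Let $\tilde\alpha_\varsigma=\alpha_\varsigma$ and $\tilde\alpha_{t+1}=S(\tilde\alpha_t)$. Then $|\alpha_t/\tilde\alpha_t-1|\le\vartheta$ for every $t\ge\varsigma$.*
- ***(Convergence)*** *There is a $\Theta$-typical fixed point $x_\infty$ with $\|x_t-x_\infty\|\le n^{-9}e^{-\varepsilon(t-T)/40}$ for every $t\ge T$.*

**Remark 1 (Range of $\lambda$ and probability).** We have not optimized $A$ or $c_0$. For $c_0<\varepsilon\le0.2$, the theorem of [LFW23] applies. Their failure probability, $O(n^{-10})$, is smaller than ours, because we exclude the event that $x_1$ is unusually close to orthogonal to $\psi$.

**Dynamics after random initialization.** The proof shows that the random start acts as a signal of strength $Z/\sqrt{n(1-\lambda^{-2})}$ at time one. When $\varepsilon\to0$, the centered crossing time $2\varsigma\log\lambda-\log(n(\lambda^2-1)^2/3)$ converges in law to $-\log G^2$.

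**Optimality of the exponent.** The last conclusion of Theorem 1 fails inside the critical window, whatever the initialization.

**Proposition 1.** *Fix any $\Theta>0$. If $0<\varepsilon\le\Theta n^{-1/3}$, then*
$$\liminf_{n\to\infty}\mathbb P(\text{AMP has no }\Theta\text{-typical fixed point})>0.$$

**Estimation risk.** For fixed $\lambda$, the limiting Bayes risk is $1-\alpha^{\star4}/\lambda^4$ [DAM17]. Although the gain $\alpha^{\star4}/\lambda^4\asymp\varepsilon^2$ may vanish, AMP attains it with small relative error.

**Corollary 1.** *On the event of Theorem 1, the estimator $\hat v_t=\tanh(\pi_tx_t)/\sqrt n$ satisfies, for all $t\ge T$,*
$$\|vv^\top-\hat v_t\hat v_t^\top\|_{\mathsf F}^2=1-(1+O(\vartheta))\,\alpha^{\star4}/\lambda^4.$$

## 3 Proof of Theorem 1

Since $\tanh$ is odd, conjugation by a diagonal sign matrix reduces the problem to $v=\mathbf 1/\sqrt n$. Put
$$T_0=T/3,\qquad\delta=\sqrt{T/n},\qquad\nu=n^{-1/3},\qquad\kappa=T\delta.$$
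Then $T\varepsilon\prec1$, $T\nu\le L^{2-A}$, and
$$\delta/\nu=(T\nu)^{1/2},\qquad\nu/\varepsilon\le T\nu,\qquad\kappa=(T\nu)^{3/2}\prec(n\varepsilon^3)^{-1/2}.\tag{4}$$
Implicit constants and exponents will not depend on $A$, $C_0$ or $c_0$. We may therefore take $c_0$ small and $C_0,A$ large. In particular, every quantity below that is $O_\prec((T\nu)^{1/4})$ is $o(1)$.

### 3.1 Preliminaries

**The state evolution map.** The function $h$ is the mean of $\tanh$ along a Brownian motion with unit drift. It is therefore smooth on $[0,\infty)$, and $h(\tau)=\tau-\tau^2+O(\tau^3)$. Hence $\alpha^{\star2}=2\varepsilon+O(\varepsilon^2)$.

On $(0,2\sqrt\varepsilon]$ we have $S'(a)=1+\varepsilon-\frac32a^2+O(\varepsilon^2)>0$, and $S(a)/a$ is decreasing. For $a,a'$ in this interval, it follows that
$$\frac{|S(a')-S(a)|}{S(a)}\le\frac{|a'-a|}{a}.\tag{5}$$

**An exact expansion.** Define the Chebyshev matrices $U_0=I$, $U_1=W$ and $U_{k+1}=WU_k-U_{k-1}$. They satisfy
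$$U_jU_k=\sum_{i=0}^{j\wedge k}U_{j+k-2i}.\tag{6}$$
Write $x_t=\alpha_tv+w_t$, so that $w_1=x_1$ and $w_{t+1}=Wm_t-b_tm_{t-1}$. Set
$$\rho_1=m_1,\qquad\rho_t=m_t-b_tw_t\ \ (t\ge2),\qquad\Gamma_t=b_1\cdots b_t,\qquad B_{s,t}=\Gamma_t/\Gamma_s,$$
with $\Gamma_0=1$. Induction on $t$ gives
$$m_t=\sum_{s\le t}B_{s,t}U_{t-s}\rho_s,\qquad w_{t+1}=\sum_{s\le t}B_{s,t}U_{t+1-s}\rho_s.\tag{7}$$
By (6), $U_{j+1}U_{k+1}-U_jU_k=U_{j+k+2}$. Thus
$$\|w_{t+1}\|^2-\|m_t\|^2=\mathcal H_t(\rho,\rho),\qquad\mathcal H_t(u,u'):=\sum_{s,s'\le t}B_{s,t}B_{s',t}\,u_s^\top U_{2t+2-s-s'}u'_{s'}.\tag{8}$$
These identities hold for arbitrary sequences $m_t$ and $b_t>0$ with $m_0=0$.

**A Gaussian coupling.** Write $W=O\Lambda O^\top$, where $O$ is Haar distributed and independent of the diagonal matrix $\Lambda$. Consider an observer who knows $\Lambda$, $O^\top v$, $O^\top x_1$ and an independent vector $g\sim\mathcal N(0,I_{2n+1})$.

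The observer can run AMP through adaptive multiplications by $O$ and $O^\top$. One multiplication by $O$ produces $x_1$, and each product $Wm$ takes one multiplication of each kind. The observer computes $Wm_t$ for $t\le T$, and afterwards the corresponding products for the perturbed trajectory of Section 3.2.4. Let $\mathcal V$ be the span of $v$, $x_1$ and all these vectors $m$ and $Wm$.

**Lemma 1.** *There are matrices $\Phi,\Psi$, each with between $T$ and $2T$ columns, such that $\Phi$ and $O^\top\Psi$ have i.i.d. $\mathcal N(0,1/n)$ entries and are independent of $(\Lambda,O^\top v,O^\top x_1)$. Put $\Psi_+=[v,\Psi]$. W.h.p., every $u\in\mathcal V$ has two decompositions, both linear in $u$:*
$$u=\Phi\beta(u)+\xi(u),\qquad\|\beta(u)\|\le\|u\|,\quad\|\xi(u)\|\lesssim\|\Psi_+^\top u\|+\delta\|u\|,$$
$$u=(v^\top u)v+\Psi c(u)+e(u),\qquad\|c(u)\|\le\|u\|,\quad\|e(u)\|\lesssim\|\Phi^\top u\|+\delta\|u\|.$$
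*Moreover, $\beta(w_t)$ is supported on the first $t$ coordinates, and $\|\Phi^\top\Phi-I\|\lesssim\delta$.*

**Estimates for the linear dynamics.** We measure the inputs to (7) in the norm
$$\|u\|_\circ^2=\min\big\{\|a\|^2+T\|c\|^2+n\|e\|^2:\ u=[v,x_1]a+\Psi c+e\big\}.$$
For a sequence $u=(u_s)$, put $\|u\|_\circ^2=\sum_s\|u_s\|_\circ^2$.

**Lemma 2.** *W.h.p. the following hold for all sequences $u,u'$ indexed by $1,\dots,T$ and all $t\le T$, where $y_t=\sum_{s\le t}U_{t+1-s}u_s$.*

*(a) $\big|\sum_{s,s'\le t}u_s^\top U_{2t+2-s-s'}u'_{s'}\big|\prec\delta\|u\|_\circ\|u'\|_\circ$ and $\sum_t(v^\top y_t)^2\prec\delta^2\|u\|_\circ^2$.*

*(b) $\|y_t\|^2=\sum_{s\le t}\|u_s\|^2+O_\prec(\kappa\|u\|_\circ^2)$.*

*(c) $\|\Psi_+^\top y_t\|\prec\delta\|u\|_\circ$ and $\|\Psi_+^\top y_t\|\lesssim\sum_{s\le t}\|u_s\|$.*

*(d) $\sum_t\big\|\Psi_+^\top\sum_{s\le t}(1-\varepsilon/5)^{t-s}U_{t+1-s}u_s\big\|^2\lesssim(\varepsilon^{-1/2}+T\kappa)^2\sum_s\|u_s\|^2$.*

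*(e) $\|W\|\le3$, $\|\Psi_+^\top x_1\|\prec\delta$ and $\sum_{k=1}^{2T}(x_1^\top U_kx_1)^2\prec\delta^2$. Also, $\|\sum_{k=0}^Tc_kU_kv\|^2=(1+O_\prec(\kappa))\sum_kc_k^2$ for all real $c_k$.*

We will often use the following *weighting principle*. Suppose a linear map $(u_s)\mapsto(y_t)$ is bounded on $\ell^2$ and $y_t$ depends only on $u_1,\dots,u_t$. Its bound then holds on every initial time segment. By summation by parts, the bound survives multiplication of both sequences by the same positive nonincreasing weights $\gamma_t$. Consequently, factors $\gamma_t/\gamma_s$ may be inserted in the sums in (d) and in the second part of (a).

**Properties of the denoiser.** For $x\in\mathbb R^n$, put
$$q=\|x\|^2,\qquad P=\max\{q-1,1/n\},\qquad r=m(x)-b(x)x.$$
Call a representation $x=av+\Phi\beta+\xi$ *regular* if $a^2\le3\varepsilon$, $|\|\beta\|-1|\le\nu$ and $\|\xi\|\le\nu$. We write $\Delta$ for a primed quantity minus its unprimed counterpart.

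**Lemma 3.** *W.h.p. the following hold for all regular $x,x'$.*

*(a) $q=1+a^2+O(\nu)$ and $b=1-a^2/2+O(a^4+\nu)$. Also, $\|r\|\lesssim P$ and $\|\Phi^\top r\|\lesssim P(\|\xi\|+\delta\sqrt L)$.*

*(b) If $\|\xi\|+|\|\beta\|-1|\prec\delta$, then $\lambda(ba+v^\top r)=S(a)+O_\prec(\delta|a|+\delta^2)$.*

*(c) If $D\ge|\Delta a|+\|\Delta\beta\|+|\Delta q|/\varepsilon+\|\Delta\xi\|/\nu$, then*
$$\|\Delta r\|\lesssim\varepsilon D,\qquad\|\Phi^\top\Delta r\|\lesssim\varepsilon\nu D,\qquad|v^\top\Delta r|+|\Delta b+\tfrac12\Delta q|\lesssim\varepsilon^2D.$$

The three lemmas are proved in Appendix A. We work on the intersection of their events.

### 3.2 Non-asymptotic analysis for the AMP dynamics

We first identify $Z$. A single induction then controls the residual and the signal up to time $T$. Finally, a contraction estimate extends the conclusions to all times.

Write $\beta_t=\beta(w_t)$, $\xi_t=\xi(w_t)$ and $\omega_t=v^\top w_t$. Let $q_t,P_t,r_t$ be the quantities associated with $x_t$, and put $\rho_t^0=b_t\alpha_tv+r_t$. Then $\rho_t=\rho_t^0$ for $t\ge2$, while $\rho_1=\rho_1^0+b_1x_1$.

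#### 3.2.1 The effective initial signal

By (7),
$$\omega_t=\Gamma_{t-1}v^\top U_{t-1}x_1+\omega_t^0,\qquad\omega_t^0:=\sum_{s<t}B_{s,t-1}v^\top U_{t-s}\rho_s^0.$$
The signal obeys
$$\alpha_{t+1}=\lambda\big(b_t(\alpha_t+\omega_t)+v^\top r_t\big).\tag{9}$$
To absorb the contribution of $x_1$ into the initial condition, define
$$Y_j=\sum_{k=j}^T\lambda^{j-k}v^\top U_kx_1,\qquad\bar\alpha_t=\alpha_t+\Gamma_{t-1}Y_{t-1}.$$
Since $Y_t=\lambda(Y_{t-1}-v^\top U_{t-1}x_1)$, equation (9) becomes
$$\bar\alpha_{t+1}=\lambda\big(b_t(\bar\alpha_t+\omega_t^0)+v^\top r_t\big),\qquad\bar\alpha_1=Y_0.\tag{10}$$

Let $\psi$ be the unit vector in the direction of $\sum_{k=0}^T\lambda^{-k}U_kv$, and set
$$\alpha_1^\star=\frac{Z}{\sqrt{n(1-\lambda^{-2})}},\qquad\alpha_{t+1}^\star=S(\alpha_t^\star).$$
Given $W$, each $Y_j$ is Gaussian. Lemma 2(e) and Gaussian tail bounds show that, w.h.p.,
$$\max_j|Y_j|\prec\delta,\qquad|Z|\le L,\qquad\|x_1\|^2=1+O_\prec(\delta),\qquad\bar\alpha_1=(1+O_\prec(\kappa))\alpha_1^\star.$$
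Assume $Z\ge\vartheta$, the other sign being symmetric. Then $\alpha_t^\star$ increases to $\alpha^\star$. We prove by induction that, for $t\le T$,
$$x_t=\alpha_tv+\Phi\beta_t+\xi_t\ \text{ is regular},\qquad|\bar\alpha_t-\alpha_t^\star|\le\alpha_t^\star/100.\tag{11}$$
For $t=1$, this follows from the preceding bounds and Lemmas 1 and 2(e).

#### 3.2.2 Controlling the residual

Assume (11) up to time $t<T$. Lemma 3(a) gives $b_s\le1+C\nu$ for $s\le t$. As $T\nu=o(1)$, the sequence $\Gamma_s$ is within a factor of two of a nonincreasing sequence, and $B_{s,j}\le2$ for $0\le s\le j\le t$. Hence $|\alpha_s-\bar\alpha_s|\prec\delta$ for $s\le t+1$, and $P_s\lesssim\alpha_s^{\star2}+\nu\lesssim\varepsilon$ for $s\le t$.

Let $t_*$ be the last time at which $\alpha_s^{\star2}\le\varepsilon/2$. Until then, $\alpha_s^{\star2}$ grows by a factor of at least $1+\varepsilon$ per step. Therefore
$$\sum_{s\le t\wedge t_*}P_s\lesssim1,\qquad b_s\le1-\varepsilon/5\quad(t_*<s\le t).\tag{12}$$

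By Lemmas 1 and 3(a), we can split $e(r_s)$ into a vector $e_s$ with $\|e_s\|\lesssim P_s\|\xi_s\|$ and a remainder of norm $O_\prec(P_s\delta)$. Since $\sqrt n\,\delta=\sqrt T$,
$$\|\rho_s^0-e_s\|_\circ\prec|\alpha_s|+\sqrt T\,P_s\prec\sqrt\varepsilon.\tag{13}$$
Thus $\sum_{s\le t}\|\rho_s-e_s\|_\circ^2\prec1$. Since $\|w_{j+1}\|\lesssim1$, equation (7), Lemma 1 and Lemma 2(c) give, for $j\le t$,
$$\|\xi_{j+1}\|\le L^C\delta+C\Big\|\Psi_+^\top\sum_{s\le j}B_{s,j}U_{j+1-s}e_s\Big\|\le L^C\delta+C\sum_{s\le j}P_s\|\xi_s\|.\tag{14}$$

Gronwall's inequality and (12) yield $\|\xi_j\|\prec\delta$ for $j\le(t\wedge t_*)+1$. The inputs with $s\le t_*$ therefore contribute $O_\prec(\delta)$ to (14) at every time.

For the remaining inputs, use the first inequality in (14), Lemma 2(d) and the weighting principle. With $\Sigma^2=\sum_{t_*<s\le t+1}\|\xi_s\|^2$, we obtain
$$\Sigma\le L^C\sqrt T\,\delta+C(\sqrt\varepsilon+\varepsilon T\kappa)\Sigma.$$
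The coefficient of $\Sigma$ on the right is at most $1/2$, so $\Sigma\prec\sqrt T\,\delta$. The last sum in (14) is then $O_\prec(\delta+\varepsilon\sqrt T\,\Sigma)=O_\prec(\delta)$.

We have shown that $\|\xi_s\|\prec\delta$ for all $s\le t+1$. Consequently (13) also holds for $\rho_s^0$ itself. Applying Lemma 2(a,c) to (7) and (8), and using $\|m_s\|=1$, gives
$$\begin{gathered}\|\xi_s\|+\|\Psi_+^\top w_s\|+\big|\|w_s\|^2-1\big|+\big|\|\beta_s\|-1\big|\prec\delta\quad(s\le t+1),\\ \sum_{s\le t}\|\rho_s\|_\circ^2\prec1,\qquad\sum_{s\le t+1}\omega_s^2\prec\delta^2.\end{gathered}\tag{15}$$

#### 3.2.3 State evolution and the crossing time

We need a finer bound while the signal is small. For $j\le t$, put $Q_j^2=\sum_{s\le j}\|\rho_s^0\|_\circ^2$, so that $Q_j\prec1$. Separating the input $b_1x_1$ in (8) gives, for $s\le j$,
$$\big|\|w_s\|^2-1\big|\prec|\chi_s|+\delta Q_j.$$
Here $\chi_1=\|x_1\|^2-1$ and $\chi_s=x_1^\top U_{2s-2}x_1$ for $s\ge2$. By Lemma 2(e), $\sum_s\chi_s^2\prec\delta^2$.

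Since $q_s=\alpha_s^2+2\alpha_s\omega_s+\|w_s\|^2$, we have $P_s\prec\alpha_s^2+\delta^2+|\chi_s|+\delta Q_j$. Substitution in the bound (13) for $\rho_s^0$ yields
$$Q_j^2\prec\sum_{s\le j}\alpha_s^2+T\delta^2+\kappa^2Q_j^2.$$
The last term can be absorbed on the left. By (11), it follows that $Q_j^2\prec\sum_{s\le j}\alpha_s^{\star2}+T\delta^2$. Lemma 2(a) also gives $\sum_{s\le j}(\omega_s^0)^2\prec\delta^2Q_j^2$.

Apply Lemma 3(b) with $a=\bar\alpha_s$, moving $(\alpha_s-\bar\alpha_s)v$ into the residual. Equation (10) becomes
$$\bar\alpha_{s+1}=S(\bar\alpha_s)+E_s,\qquad\sum_{s\le j}E_s^2\prec\delta^2\Big(\sum_{s\le j}\alpha_s^{\star2}+T\delta^2\Big)\quad(j\le t).\tag{16}$$
Summation by parts with the decreasing weights $\alpha_s^{\star-2}$ gives
$$\sum_{s\le t}E_s^2/\alpha_s^{\star2}\prec T\delta^2(1+\delta^2/\alpha_1^{\star2})\prec T\delta^2/Z^2.$$
By (5) and Cauchy–Schwarz,
$$\Big|\frac{\bar\alpha_{t+1}}{\alpha_{t+1}^\star}-1\Big|\le\Big|\frac{\bar\alpha_1}{\alpha_1^\star}-1\Big|+\sum_{s\le t}\frac{|E_s|}{\alpha_s^\star}\prec\frac\kappa Z.\tag{17}$$
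For large $A$, this is at most $\vartheta/(100Z)\le1/100$. Together with (15), it proves (11) at time $t+1$ and completes the induction.

To locate the crossing time, iterate the relation $\alpha_{t+1}^{\star-2}=\lambda^{-2}(\alpha_t^{\star-2}+1+O(\varepsilon))$. Since $Z^2\le n\varepsilon^3$, this gives
$$\frac{\lambda^2-1}{\alpha_t^{\star2}}=(1+O(\varepsilon))(1+\Xi_t),\qquad\Xi_t=\frac{n(\lambda^2-1)^2}{Z^2\lambda^{2t}}.\tag{18}$$
By (17) and $|\alpha_t-\bar\alpha_t|\prec\delta$, the first crossing occurs when $\log\Xi_t=\log3+O(\varepsilon+\vartheta/Z)$. This proves the crossing-time formula. The same estimates show that
$$\alpha_t\ge\sqrt{1.9\varepsilon},\qquad b_t\le1-0.9\varepsilon\qquad(T_0-1\le t\le T).\tag{19}$$

Finally, apply (5) and (16) from time $\varsigma$, comparing with $\tilde\alpha_t\asymp\sqrt\varepsilon$. For $\varsigma\le t\le T$,
$$|\alpha_t/\tilde\alpha_t-1|\prec\varepsilon^{-1/2}\Big(\delta+\sum_{s<T}|E_s|\Big)\prec\kappa.\tag{20}$$

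#### 3.2.4 Contraction of two perturbations

The state $\mathbf z_t=(m_t,m_{t-1},b_t)$ evolves by a fixed map $\mathcal F$. Within distance $n^{-2}$ of the states with $T_0\le t<T$, the next iterate satisfies $q-1\ge\varepsilon$. There $\mathcal F$ is smooth, and its first two derivatives are bounded by $n^C$.

Consider the following two choices of a second trajectory.

1. *Delayed copy.* Take $t_0=T_0$, $m_t'=m_{t-1}$ and $b_t'=b_{t-1}$, with $m_0'=0$ and $b_0=1$.
2. *Perturbed copy.* Take $t_0=2T_0$. Replace the three components of $\mathbf z_{t_0}$ by those of $\mathbf z_{t_0}+e^{-n}g$, keep all earlier $m_t$ and $b_t$, and continue with $\mathcal F$.

W.h.p. $\|g\|\le n$. The perturbed copy then stays within $e^{-n}n^{CT}\le e^{-n/2}$ of the original up to time $T$.

Define $w_t',\rho_t',\alpha_t'$ and the other primed quantities by the same formulas as before. In both cases the two sum bounds in (15) hold. For $t>t_0$, so do its pointwise bounds, regularity and (19).

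Put $t_1=t_0+2$, $\theta=(1+\varepsilon/10)^{-1}$ and $\Delta_0=\max_{t<t_1}(\|\Delta m_t\|+|\Delta b_t|)$. We claim that
$$\|\Delta\mathbf z_t\|\le n^{11}\theta^{t-t_0}\Delta_0\qquad(t_0\le t\le T).\tag{21}$$

To prove this, define weights $\varpi_t=\theta^{-(t-t_1)_+}$ and the norm $\|y\|_*^2=\sum_{t=t_1}^T\varpi_t^2\|y_t\|^2$. Set
$$D_t=\|\Delta w_t\|+\frac{|\Delta\alpha_t|}{\sqrt\varepsilon}+\frac{|\Delta q_t|}{\varepsilon}+\frac{\|\Delta\xi_t\|}{\nu},\qquad\mathsf D=\|D\|_*+n^{10}\Delta_0.$$
We will bound the $*$-norm of each of the four terms by $C\mathsf E$, where $\mathsf E=(\sqrt\varepsilon+o(1))\mathsf D$. This gives $\|D\|_*\le\mathsf D/2$, and hence $\|D\|_*\le n^{10}\Delta_0$. Lemma 3(c), which applies with $D=D_t$, then implies (21). Direct contributions of $\Delta\rho_s$ and $\Delta b_s$ with $s<t_1$ are negligible below, because $\Delta_0\le n^{-10}\mathsf D$.

**An expansion of the difference.** Define $1+\sigma_s=\prod_{s<j\le T}b_j'/b_j$. This lies in $[1/2,2]$ in both cases; for the delayed copy it equals $b_s/b_T$. Hence $|\sigma_s|\lesssim\sum_{j>s}|\Delta b_j|$. Cauchy–Schwarz and Young's convolution inequality give
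$$\sup_s\varpi_s|\sigma_s|\lesssim\varepsilon^{-1/2}\|\Delta b\|_*+T\Delta_0,\qquad\|\sigma\|_*\lesssim\varepsilon^{-1}\|\Delta b\|_*.\tag{22}$$
By Lemma 3(c), $\|\Delta b\|_*\lesssim\varepsilon\mathsf D$.

Since $(1+\sigma_t)B_{s,t}'=(1+\sigma_s)B_{s,t}$, equation (7) yields
$$\Delta w_{t+1}+\sigma_tw_{t+1}'=\sum_{s\le t}B_{s,t}U_{t+1-s}d_s,\qquad d_s:=\Delta\rho_s+\sigma_s\rho_s'.\tag{23}$$
Now let $e_s=e(\Delta r_s)$ for $s\ge t_1$, and $e_s=0$ otherwise. For $s\ge t_1$ we have $\Delta\rho_s=\Delta(b_s\alpha_s)v+\Delta r_s$. Lemmas 1 and 3(c), with (15) and (22), give
$$\|e\|_*\lesssim\varepsilon\nu\mathsf D,\qquad\sum_s\varpi_s^2\|d_s-e_s\|_\circ^2\prec\varepsilon\mathsf D^2,\qquad\delta^2\sum_s\varpi_s^2\|d_s\|_\circ^2\prec\varepsilon\nu^2\mathsf D^2.\tag{24}$$
The sequence $\varpi_t\Gamma_t$ is comparable to a nonincreasing one. After $t_1$, its successive ratios are at most $1-\varepsilon/5$. Thus the weighting principle applies, and $\varpi_tB_{s,t}\lesssim\varpi_s$.

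**The terms $\Delta\alpha$ and $\Delta q$.** Apply Lemma 2(a) to (23). Using (22), (24) and $\sum_t\omega_t'^2\prec\delta^2$, we get
$$\|\Delta\omega\|_*\prec\sqrt\varepsilon\,\nu\mathsf D.$$
For $t\ge t_1-1$, identity (8) gives
$$(1+\sigma_t)^2(\|w_{t+1}'\|^2-1)-(\|w_{t+1}\|^2-1)=\mathcal H_t\big(d,\rho+(1+\sigma)\rho'\big).$$
By Lemma 2(a), (15), (22) and (24), this implies $\varpi_t\big|\Delta\|w_{t+1}\|^2\big|\prec\sqrt\varepsilon\,\nu\mathsf D$. Summing squares over $t$ and expanding $q=\alpha^2+2\alpha\omega+\|w\|^2$, we obtain
$$\|\Delta q-(\alpha+\alpha')\Delta\alpha\|_*\prec\nu\mathsf D.\tag{25}$$

Subtract the two copies of (9), and substitute $\Delta b_t=-\Delta q_t/2+O(\varepsilon^2D_t)$ and (25). This gives
$$\Delta\alpha_{t+1}=\lambda\Big(b_t-\frac{\alpha_t'(\alpha_t+\alpha_t')}2\Big)\Delta\alpha_t+R_t,\qquad\|R\|_*\lesssim(\varepsilon^2+L^C\sqrt\varepsilon\,\nu)\mathsf D.$$
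By (19), the coefficient lies in $(0,1-\varepsilon]$. Hence $\|\Delta\alpha\|_*\lesssim\varepsilon^{-1}(\|R\|_*+\Delta_0)$. Together with (25) and Lemma 3(c), this shows that
$$\|\Delta\alpha\|_*\lesssim\sqrt\varepsilon\,\mathsf E,\qquad\|\Delta q\|_*+\|\Delta b\|_*\lesssim\varepsilon\mathsf E.$$
In particular, (22) improves to $\sup_s\varpi_s|\sigma_s|\lesssim\sqrt\varepsilon\,\mathsf E$ and $\|\sigma\|_*\lesssim\mathsf E$.

**The term $\Delta w$.** Apply Lemma 2(b) to (23) and sum the geometric series in $t$:
$$\|\Delta w\|_*^2\lesssim\mathsf E^2+\frac1\varepsilon\Big(\|d\|_*^2+\sum_{s<t_1}B_{s,t_1}^2\|d_s\|^2\Big)+L^C\kappa\frac{\nu^2}{\delta^2}\mathsf D^2.$$
The last term is $o(1)\mathsf D^2$ by (4). Since $\|\rho_s'\|\lesssim\sqrt\varepsilon$ for $s\ge t_1$,
$$\|d\|_*\lesssim\|\Delta\alpha\|_*+\varepsilon\mathsf D+\sqrt\varepsilon\,\|\sigma\|_*\lesssim\sqrt\varepsilon\,\mathsf E.$$
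Lemma 2(b), applied to $w'_{t_1+1}$, gives $\sum_{s<t_1}B_{s,t_1}^2\|\rho_s'\|^2\lesssim1$. The sum over $s<t_1$ in the bound for $\Delta w$ is therefore $O(\varepsilon\mathsf E^2)$. Thus $\|\Delta w\|_*\lesssim\mathsf E$.

**The term $\Delta\xi$.** By Lemma 1, $\|\Delta\xi\|_*\lesssim\|\Psi_+^\top\Delta w\|_*+\delta\mathsf D$. There are three contributions from (23):

- By (15) and (22), $\sigma_tw_{t+1}'$ contributes $O_\prec(\delta\mathsf D)$.
- By Lemma 2(c) and (24), the inputs $d_s-e_s$ contribute $O_\prec(\delta\sqrt{T\varepsilon}\,\mathsf D)$.
- By Lemma 2(d), the inputs $e_s$ contribute $O\big((\varepsilon^{-1/2}+T\kappa)\varepsilon\nu\mathsf D\big)$.

By (4), $\|\Delta\xi\|_*\lesssim\nu\mathsf E$. This completes the proof of (21).

#### 3.2.5 Convergence and extension to all iterations

For the delayed copy, $\Delta_0\lesssim1$. Summing (21) gives
$$\|\mathbf z_t-\mathbf z_{2T_0}\|\le n^{13-C_0/11}\qquad(2T_0\le t\le T).\tag{26}$$

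Let $J_k$ be the Jacobian of $\mathcal F^k$ at $\mathbf z_{2T_0}$. For the perturbed copy and $k\le T_0$, Taylor's formula gives
$$\Delta\mathbf z_{2T_0+k}=e^{-n}J_kg+O(e^{-2n}n^{CT}).$$
So (21) implies $\|J_kg\|\le n^C\theta^k$. The matrix $J_k$ is independent of $g$. Projecting $g$ on its top right singular vector shows that $\mathbb P(\|J_kg\|<n^{-12}\|J_k\|)\le n^{-12}$. After discarding a further event of probability $O(n^{-10})$, we therefore have
$$\|J_k\|\le n^C\theta^k\qquad(k\le T_0).$$

Put $J=J_1$. The telescoping identity
$$J^k=J_k-\sum_{j<k}J^{k-1-j}\big(\mathrm d\mathcal F(\mathbf z_{2T_0+j})-J\big)J_j,$$
together with (26) and induction on $k$, gives $\|J^k\|\le2n^C\theta^k$ for $k\le T_0$ when $C_0$ is large. In particular, $\|J^{T_0}\|\le(1-\varepsilon/20)^{T_0}$. Hence the norm
$$|u|_J=\sum_{k<T_0}(1-\varepsilon/20)^{-k}\|J^ku\|$$
satisfies $\|u\|\le|u|_J\le n^C\|u\|$ and $|Ju|_J\le(1-\varepsilon/20)|u|_J$.

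By the bound on its second derivative, $\mathcal F$ is a $(1-\varepsilon/40)$-contraction in this norm on a ball of radius $n^{-C}$ about $\mathbf z_{2T_0}$. By (26), it maps this ball into itself when $C_0$ is large. The contraction mapping theorem now gives a fixed point $x_\infty$ and the stated rate.

The limit is within $n^{-9}$ of $x_T$, so it is regular by (15). Lemma 5 in Appendix A then shows that it is $\Theta$-typical for a universal $\Theta$.

For $t\le T$, the decomposition in Theorem 1 follows from (15). The $\phi_k$ are the columns of $\Phi$, and normalizing $\beta_t$ changes $\xi_t$ by $O_\prec(\delta)$. State evolution follows from (20).

For $t>T$, both $x_t$ and $\alpha_t$ are within $O(n^{-9})$ of their values at time $T$. The same is true of $\tilde\alpha_t$, because $S'\le1-\varepsilon$ on $[\sqrt{1.9\varepsilon},2\sqrt\varepsilon]$ and $\tilde\alpha_t$ enters this interval by time $2T_0$. Reusing $\beta_T$ extends both conclusions to all $t$. ∎

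## 4 Discussions

Theorem 1 and Proposition 1 identify $n^{-1/3}$, up to logarithmic factors, as the scale at which the state evolution description of this algorithm breaks down. We have not treated the range in which $n\varepsilon^3$ diverges more slowly than $\log^{3A}n$, nor described the trajectory inside the window. We expect the relative error $(n\varepsilon^3)^{-1/2}$ to be of the right order, but have not proved a matching lower bound. The coupling uses rotational invariance, so non-Gaussian Wigner noise would require a different argument.

## A Proofs of auxiliary lemmas

We use standard Gaussian concentration, the Bernstein, Chevet and Hanson–Wright inequalities, and net arguments; see [Ver18]. Increasing constants makes each failure probability below smaller than any prescribed power of $n$, which permits the union bounds.

### A.1 Proof of Lemma 1

Build orthonormal vectors $o_0=v,o_1,o_2,\dots$, one per multiplication, so that the observer knows both $o_j$ and $O^\top o_j$. At step $j$, orthogonalize the query against the known vectors on its side and normalize it. If the query already lies in their span, use any unit vector orthogonal to them.

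Given the past, $O$ is Haar distributed subject to the known pairs. The answer to the query is therefore uniform on the unit sphere of the corresponding orthogonal complement. This answer is $o_j$ for a multiplication by $O$, and $O^\top o_j$ for a multiplication by $O^\top$.

Draw fresh independent variables $g_{ij}\sim\mathcal N(0,1/n)$ for $0\le i<j$, and $\ell_j>0$ with $n\ell_j^2\sim\chi^2_{n-j}$. Form the vector
$$\ell_jo_j+\sum_{i<j}g_{ij}o_i.$$
Make it the next column of $\Phi$ in the first case, and of $\Psi$ in the second. Given the past, the new column of $\Phi$, respectively $O^\top\Psi$, has law $\mathcal N(0,I_n/n)$. This proves the distributional claims and the bound on $\Phi^\top\Phi$.

W.h.p., the triangular array $(g_{ij})$ has operator norm $O(\delta)$, and $\max_j|\ell_j-1|\lesssim\delta$. Let $O_\Phi$ and $O_\Psi$ collect the $o_j$ of each kind. Then
$$\|\Phi-O_\Phi\|+\|\Psi-O_\Psi\|\lesssim\delta.$$
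For $u\in\mathcal V$, take $\beta(u)=O_\Phi^\top u$ and $c(u)=O_\Psi^\top u$. Both decompositions follow from $u=(v^\top u)v+O_\Phi\beta(u)+O_\Psi c(u)$.

Finally, $w_t$ lies in the span available after the $t$-th multiplication by $O$. This gives the support claim. ∎

### A.2 Proof of Lemma 2

Put $K=2T$ and $R(z)=\sum_{k=1}^Kz^kU_k$.

**Lemma 4.** *For a unit vector $u$ independent of $W$, w.h.p.*
$$\sup_{|z|\le1}|u^\top R(z)u|\prec\delta,\qquad\Big\|\sum_{k=0}^Kc_kU_ku\Big\|^2=(1+O_\prec(\kappa))\sum_k|c_k|^2\quad\text{for all }c_k\in\mathbb C.$$

*Proof.* Tridiagonalize $W$ starting from $u$. By [DE02], the diagonal entries $\mathsf a_j\sim\mathcal N(0,2/n)$ and the off-diagonal entries $\mathsf b_j$, with $n\mathsf b_j^2\sim\chi^2_{n-j}$, are independent.

For all $j>K$, replace $(\mathsf a_j,\mathsf b_j)$ by $(0,1)$, extending the matrix to a half-line. This leaves $u^\top U_ku$ unchanged for $k\le2K$. Let $\mathsf J_j$ be the submatrix starting at index $j$, and let $F_j(z)$ be the top-left entry of $(1+z^2-z\mathsf J_j)^{-1}$.

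By the generating function of the Chebyshev polynomials, the Taylor coefficients of $F_1$ up to degree $2K$ are the numbers $u^\top U_ku$. Schur's formula gives
$$F_j=(1+z^2-z\mathsf a_j-z^2\mathsf b_j^2F_{j+1})^{-1},\qquad F_{K+1}=1.$$
Put $\zeta_j=1-1/F_j$. As long as $|\zeta_{j+1}|\le1/2$,
$$\zeta_j=z\mathsf a_j+z^2(\mathsf b_j^2-1)+z^2\zeta_{j+1}+O\big(|\zeta_{j+1}|^2+|\mathsf b_j^2-1||\zeta_{j+1}|\big).$$

Bernstein's inequality and a net in $z$ show that, w.h.p., for all $j\le K$ and $|z|\le1$,
$$|\mathsf b_j^2-1|+\Big|\sum_{i=j}^Kz^{2(i-j)}\big(z\mathsf a_i+z^2(\mathsf b_i^2-1)\big)\Big|\lesssim\delta\sqrt L+T^2/n\lesssim\delta\sqrt L.$$
Since $T\delta\sqrt L=o(1)$, backward induction gives $|\zeta_j|\lesssim\delta\sqrt L$. Thus $F_1$ extends analytically to the closed disc, with $|F_1-1|\lesssim\delta\sqrt L$. Truncating its Taylor series costs a factor $O(\log K)$. This proves the first claim, and also its version with $2K$ in place of $K$.

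For any vectors $u_k$, identity (6) gives
$$\Big\|\sum_kU_ku_k\Big\|^2=\sum_k\|u_k\|^2+\sum_{i\ge0}\ \sum_{\substack{j,k\ge0\\ j+k\ge1}}u_{i+j}^*U_{j+k}u_{i+k}.\tag{27}$$
Take $u_k=c_ku$. By Parseval's identity and the bound just proved, each inner sum is $O_\prec(\delta\sum_k|c_k|^2)$. There are $O(T)$ of them, which proves the second claim. ∎

Ledoux and Rider [LR10] prove that $\mathbb P(\lambda_{\max}(W)\ge2+s)\le Ce^{-ns^{3/2}/C}$ for $0<s\le1$. Applying this to $\pm W$ gives $\|W\|\le2+T^{-2}$ w.h.p. Hence $\|U_k\|\le(k+1)e^{k/T}\lesssim T$ for $k\le K$.

Apply Lemma 4 to the coordinate vectors and to the normalizations of $v$, $x_1$ and $v\pm x_1$. With $X=[v,x_1]$, we get for $|z|\le1$
$$\|X^\top RX\|+\frac{|\operatorname{tr}R|}n\prec\delta,\qquad\|RX\|^2+\frac{\|R\|_{\mathsf F}^2}n\lesssim\sum_{k=1}^K|z|^{2k},\qquad\|R\|\lesssim T^2.\tag{28}$$
We also get $\|[U_0X,\dots,U_KX]\|\lesssim1$. For $1\le k\le K$, we get $\|U_k\|_{\mathsf F}^2\lesssim n$ and $|\operatorname{tr}U_k|\prec n\delta$.

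Condition on $(\Lambda,O^\top X)$, so that $\tilde\Psi=O^\top\Psi$ is still Gaussian. For a fixed matrix $H$, w.h.p.,
$$\|H\tilde\Psi\|\lesssim\frac{\|H\|_{\mathsf F}}{\sqrt n}+\delta\|H\|,\qquad\|\tilde\Psi^\top H\tilde\Psi\|\lesssim\frac{|\operatorname{tr}H|}n+\delta\frac{\|H\|_{\mathsf F}}{\sqrt n}+\delta^2\|H\|.\tag{29}$$
Using (28), (29) and a net in $z$, we find for $|z|=1$ that
$$\|\Psi^\top RX\|\lesssim\delta\sqrt T,\qquad\|R\Psi\|\lesssim\sqrt T+\delta T^2\lesssim T,\qquad\|\Psi^\top R\Psi\|\prec\delta\sqrt T+\delta^2T^2\lesssim\delta T.$$

The three components in $\|\cdot\|_\circ$ have weights $1$, $\sqrt T$ and $\sqrt n$. Since $\delta\sqrt n=\sqrt T$ and $T^2\le\delta n$, each of the six blocks of $R$ is $O_\prec(\delta)$ times the product of its two weights. Parseval's identity therefore gives, for all finitely supported sequences,
$$\Big|\sum_{1\le j-k\le K}u_j'^\top U_{j-k}u_k\Big|\prec\delta\|u\|_\circ\|u'\|_\circ.\tag{30}$$

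Reversing and shifting the indices of $u'$ gives the first bound in (a). Taking each $u_j'$ to be a multiple of $v$ gives the second. Part (b) follows from (27) and (30).

For (c), the bounds (29) give
$$\|\Psi^\top[U_0X,\dots,U_TX]\|\lesssim\delta,\qquad\|\Psi^\top U_k\Psi\|\prec\delta,\qquad\|U_k\Psi_+\|\lesssim1\qquad(1\le k\le T).$$
The last of these proves the second bound in (c). For the first, write $u_s=Xa_s+\Psi c_s+e_s$ optimally. Cauchy–Schwarz gives
$$\|\Psi^\top y_t\|\prec\delta\|a\|_{\ell^2}+\delta\sqrt T\|c\|_{\ell^2}+\sqrt T\|e\|_{\ell^2}\lesssim\delta\|u\|_\circ,$$
and (a) controls $v^\top y_t$.

For $|z|=1-\varepsilon/5$, (28) and (29) give $\|R(z)\Psi_+\|\lesssim\varepsilon^{-1/2}+T\kappa$. Parseval's identity yields (d). Part (e) follows from Lemma 4, Parseval's identity, the bounds above and $|v^\top x_1|\prec n^{-1/2}$. ∎

### A.3 Proof of Lemma 3

Call $x=av+\Phi\beta+\xi$ *admissible* if $|a|\le2$, $\|\beta\|\le2$ and $\|\xi\|\le\nu$. The *Gaussian counterpart* of $y=\sqrt n\,x$ is the scalar $a+\beta^\top\mathbf G$, where $\mathbf G$ is a standard Gaussian vector.

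**Lemma 5.** *W.h.p., $\langle y^6\rangle\lesssim1$ for every admissible $x$. Let $H:\mathbb R^3\to\mathbb R$ satisfy $|H(0)|\lesssim1$ and $\|\nabla H(u)\|\lesssim1+\|u\|^3$. Then w.h.p., uniformly over admissible triples,*
$$\langle H(y^{(1)},y^{(2)},y^{(3)})\rangle=\mathbb EH\big((a_j+\beta_j^\top\mathbf G)_{j\le3}\big)+O\big(\delta\sqrt L+\max_j\|\xi_j\|\big).$$
*This is also uniform in a parameter $P\in[1/n,1]$ if $|\partial_PH(u)|\le n^C(1+\|u\|)^C$.*

*Proof.* Chevet's inequality and Gaussian concentration give $\|\sqrt n\,\Phi\|_{2\to6}\lesssim n^{1/6}+\sqrt T\lesssim n^{1/6}$, except with probability $e^{-n^{1/3}}$. Also, $\langle(\sqrt n\,\xi)^6\rangle\le n^2\nu^6=1$. This proves the moment bound.

By the mean value theorem and Cauchy–Schwarz, deleting the $\xi_j$ now changes the average by $O(\max_j\|\xi_j\|)$. So fix $(a_j,\beta_j)$ and take $\xi_j=0$.

On the convex set $\{\|\sqrt n\,\Phi\|_{2\to6}\le Cn^{1/6}\}$, the average is an $O(n^{-1/2})$-Lipschitz function of the standard Gaussian matrix $\sqrt n\,\Phi$. Extend it to all matrices with the same Lipschitz constant. This changes its mean by less than any power of $n$.

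Gaussian concentration bounds the deviation of the extension by $C\sqrt{TL/n}$, except with probability $e^{-C'TL}$, where $C'$ can be made as large as needed. A union bound over a net with $n^{O(T)}$ points completes the proof. ∎

Write
$$f_P(y)=\frac{\tanh(\sqrt P\,y)}{\sqrt P}=y-Pk_P(y),\qquad N=\langle f_P(y)^2\rangle^{1/2},\qquad\mathsf K_k(x)=\frac{k(y)-\langle k'(y)\rangle y}{\sqrt n}.$$
Then
$$m=\frac{f_P(y)}{\sqrt n\,N},\qquad b=\frac{1-P\langle k_P'(y)\rangle}N,\qquad r=-\frac PN\,\mathsf K_{k_P}(x).\tag{31}$$

Both $k_P$ and $\tilde k_P:=\partial_P(Pk_P)$ have the form $P^{-3/2}\varphi(\sqrt P\,y)$. The respective functions $\varphi$ are $\varphi_0(u)=u-\tanh u$ and $(u\varphi_0'(u)-\varphi_0(u))/2$. Hence each $k\in\{k_P,\tilde k_P\}$ is odd, satisfies $k'(0)=0$, and has third and fourth derivatives bounded uniformly in $P\le1$.

**Bounds on $\mathsf K_k$.** Let $x$ be admissible, and let $\dot{\mathsf K}$ be the derivative of $\mathsf K=\mathsf K_k$ at $x$ in an admissible direction $\dot x$. We claim that
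$$\begin{gathered}\|\mathsf K\|+\|\dot{\mathsf K}\|\lesssim1,\qquad|v^\top\mathsf K|+|v^\top\dot{\mathsf K}|\lesssim a^2+\nu,\\ \|\Phi^\top\mathsf K\|\lesssim\|\xi\|+\delta\sqrt L,\qquad\|\Phi^\top\dot{\mathsf K}\|\lesssim\nu.\end{gathered}\tag{32}$$
The first bound follows from the sixth moments and the formula
$$\sqrt n\,\dot{\mathsf K}=k'(y)\dot y-\langle k''(y)\dot y\rangle y-\langle k'(y)\rangle\dot y,$$
in which products of vectors are entrywise.

For a unit vector $\mu$, put $u=\sqrt n\,\Phi\mu$. Then
$$\mu^\top\Phi^\top\mathsf K=\langle uk(y)\rangle-\langle k'(y)\rangle\langle uy\rangle.$$
Lemma 5 applies to every average in this expression and in its derivative. By Gaussian integration by parts, the Gaussian counterpart of the expression vanishes identically in $(a,\beta)$. So does its derivative. This proves the two bounds involving $\Phi$.

The Gaussian counterpart of $v^\top\mathsf K$ is $p(a)-ap'(a)$, where $p(a)=\mathbb Ek(a+\|\beta\|G)$ is odd. Its derivatives in $a$ and in $\|\beta\|^2$ are $-ap''(a)$ and $\frac12(p''(a)-ap'''(a))$. All three quantities are $O(a^2)$, which completes (32).

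**Part (a).** Lemma 5 gives $q=1+a^2+O(\nu)$, so $P\lesssim a^2+\nu$ and $N\asymp1$. The bounds on $r$ follow from (31) and (32). Moreover,
$$1=b^2q+2b\,r^\top x+\|r\|^2,\qquad r^\top x=a\,v^\top r+\beta^\top\Phi^\top r+\xi^\top r.\tag{33}$$
Since $0<b\lesssim1$, this gives $b^2q=1+O(a^4+\nu)$, and hence the expansion of $b$.

**Part (b).** Lemma 5 now gives $P=a^2+O_\prec(\delta)$ and $\langle y\rangle=a+O_\prec(\delta)$. By (31),
$$N(ba+v^\top r)=a-P\langle k_P(y)\rangle+P\langle k_P'(y)\rangle(\langle y\rangle-a)=\mathbb Ef_P(a+G)+O_\prec(P\delta).$$
Since $\tilde k_P$ is odd, $|\partial_P\mathbb Ef_P(a+G)|\lesssim|a|$. Replacing $P$ by $a^2$ therefore costs $O_\prec(\delta|a|)$. Similarly, $N^2=\mathbb Ef_{a^2}(a+G)^2+O_\prec(\delta)$. By (3),
$$\frac{\lambda\,\mathbb Ef_{a^2}(a+G)}{(\mathbb Ef_{a^2}(a+G)^2)^{1/2}}=S(a),$$
which proves (b).

**Part (c).** The direction $\Delta x/D$ is admissible, as is every point of the segment from $x$ to $x'$. Also, $|\Delta P|\le\varepsilon D$ and $|\Delta N|\lesssim\|\Delta x\|+|\Delta P|\lesssim D$. Write
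$$\Delta(P\mathsf K_{k_P}(x))=\int_P^{P'}\mathsf K_{\tilde k_s}(x')\,\mathrm ds+P\big(\mathsf K_{k_P}(x')-\mathsf K_{k_P}(x)\big).$$
The three bounds on $\Delta r$ follow from (31), (32) and $P+a^2+a'^2+\nu\lesssim\varepsilon$.

These bounds give $|\Delta(r^\top x)|+|\Delta\|r\|^2|\lesssim\varepsilon^2D$. Taking differences in (33), we obtain
$$(2+O(\varepsilon))\Delta b+(1+O(\varepsilon))\Delta q=O(\varepsilon^2D).$$
Since $|\Delta q|\le\varepsilon D$, the bound on $\Delta b$ follows. ∎

## B Proofs of Proposition 1 and Corollary 1

**Proof of Proposition 1.** Constants in this proof may depend on $\Theta$. Let $x$ be a $\Theta$-typical fixed point, so that $P\lesssim n^{-1/3}$. Put $\mu_4=\langle y^4\rangle$. Taylor's formula and the sixth-moment bound give
$$\langle yf_P(y)\rangle=q-\tfrac13P\mu_4+O(P^2),\qquad N^2=q-\tfrac23P\mu_4+O(P^2),\qquad\langle f_P'(y)\rangle=1-Pq+O(P^2).$$
Since $\|m\|=1$ and $Mm=x+bm$,
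$$\lambda_{\max}(M)\ge m^\top x+b=\sqrt q+\frac1{\sqrt q}\Big(1+P\Big(\frac{\mu_4}{3q}-q\Big)\Big)+O(P^2)\ge2-Cn^{-2/3}.$$
It remains to show that $\mathbb P(\lambda_{\max}(M)<2-Cn^{-2/3})$ is bounded away from zero. By monotonicity, we may take $\lambda=1+\Theta n^{-1/3}$.

By [BV13, Theorems 1.5 and 1.7], $n^{2/3}(\lambda_{\max}(M)-2)$ converges in law, with limiting distribution function $F(\cdot,-\Theta)$. Here $F(s_0,w)$ is the probability that the diffusion
$$\mathrm dp=2\,\mathrm dB_s+(s-p^2)\,\mathrm ds,\qquad p(s_0)=w,$$
never explodes, and $F(s,w)\to1$ as $s,w\to\infty$. By the support theorem, from any starting point the diffusion reaches the region where $s$ and $p$ are both large with positive probability. Hence $F>0$ everywhere, and the proposition follows. ∎

**Proof of Corollary 1.** By (31), $\hat v_t=\sqrt{P_t}\,N_tm_t$, where $N_t$ is the value of $N$ at $x_t$. For $t\ge T$, Theorem 1 gives $\alpha_t^2=(1+O(\vartheta))\alpha^{\star2}$. The estimates for $P$ and $N$ in the proof of Lemma 3(b) then give
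$$\|\hat v_t\|^2=P_tN_t^2=(1+O(\vartheta))\frac{\alpha^{\star2}}{\lambda^2},\qquad(v^\top\hat v_t)^2=\|\hat v_t\|^2\frac{\alpha_{t+1}^2}{\lambda^2}=(1+O(\vartheta))\frac{\alpha^{\star4}}{\lambda^4}.$$
Substitute these in $\|vv^\top-\hat v_t\hat v_t^\top\|_{\mathsf F}^2=1-2(v^\top\hat v_t)^2+\|\hat v_t\|^4$. ∎
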